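\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\clos}{\operatorname{clos}}

\begin{document}

\title{Boundary orders of Sturm global attractors:\\
a short proof by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider the dissipative parabolic PDE
\[
u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1,
\]
with Neumann boundary conditions and hyperbolic equilibria.
Fiedler and Rocha have shown how to read off the order of the equilibria,
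at $x=0$ and at $x=1$, from the signed Thom-Smale complex of the global
attractor: any boundary neighbor $w$ of an equilibrium $\cO$ which is more
stable than $\cO$ is the first member of a specific heteroclinic staircase
of descendants of $\cO$.

We prove their theorem by a single count. If $w$ were not that first member,
every step of the staircase would cross $w$ at the boundary. This would give
$\cO-w$ more zeros than Sturm comparison permits for neighbors.
The proof requires no ordering lemma for descendants, no zero number
estimate within hemispheres, and no criterion for the existence of
heteroclinic orbits. An optional degree argument also removes all
dependence on the Schoenflies theorem for unstable manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

We study the scalar equation
\begin{equation}\label{pde}
u_t=u_{xx}+f(x,u,u_x),\quad 0<x<1,\qquad u_x=0\ \text{ at }x=0,1,
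\end{equation}
in the setting and notation of Fiedler and Rocha \cite{FR}.
Thus $f\in C^2$, and \eqref{pde} generates a dissipative semiflow on a
Sobolev space $X\subseteq C^1([0,1])$. Its maximal compact invariant set
$\cA$ is the \emph{Sturm global attractor}. See \cite{He81} for the
semigroup background. We begin with the classical facts which are needed to
state and prove the theorem.

The \emph{equilibria} $v\in\cE$ are the Neumann solutions of
\begin{equation}\label{ode}
0=v_{xx}+f(x,v,v_x).
\end{equation}
The linearization at $v$ has simple eigenvalues
$\lambda_0>\lambda_1>\ldots$, with eigenfunctions
$\varphi_0,\varphi_1,\ldots$\,. All equilibria are assumed
\emph{hyperbolic}, i.e.\ no $\lambda_j$ vanishes. Their number $N$ is then
finite. The \emph{Morse index} $i(v)=\dim W^u(v)$ is the number of positive
eigenvalues. A continuous Lyapunov function $V$ decreases strictly along
nonconstant orbits \cite{Ze68,Ma78}. Each nonconstant orbit in $\cA$ is
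therefore \emph{heteroclinic}, from an equilibrium $v$ at $t=-\infty$ to
another equilibrium $v'$ at $t=+\infty$. We then write $v\leadsto v'$.

The \emph{zero number} $z(\varphi)$ is the number of strict sign changes of
a profile $\varphi\not\equiv0$. The signed version $z(\varphi)=j_\pm$ means
$z(\varphi)=j$ and $\pm\varphi(0)>0$. We use three standard properties.
\begin{itemize}
\item[(Z)] \emph{Dropping} \cite{An88}. Let $\psi\not\equiv0$ be the
difference of two solutions of \eqref{pde}, or a solution of the linearized
equation. Then $z(\psi(t,\cdot))$ is finite and nonincreasing in $t$, after
the initial time. It drops strictly across any time at which
$\psi(t,\cdot)$ has a multiple zero. Under Neumann conditions, any zero at
$x=0$ or $x=1$ is multiple.
\item[(I)] \emph{Index bounds} \cite{BF86}. For $u\neq v$ we have
$z(u-v)<i(v)$ if $u\in W^u(v)$, and $z(u-v)\geq i(v)$ if $u\in W^s(v)$.
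\item[(T)] \emph{Transitivity} \cite{He85,An86}. The relation $\leadsto$ is
transitive, and $v\leadsto v'$ is equivalent to
$v'\in\partial W^u(v):=\clos W^u(v)\setminus W^u(v)$.
\end{itemize}

By uniqueness for the ODE \eqref{ode}, distinct equilibria differ at both
boundaries. This defines the \emph{boundary orders}
$h_\iota:\{1,\ldots,N\}\to\cE$,
\begin{equation}
h_\iota(1)<h_\iota(2)<\ldots<h_\iota(N)\qquad\text{at }x=\iota\in\{0,1\}.
\end{equation}
The \emph{Sturm permutation} $\sigma=h_0^{-1}\circ h_1$ of Fusco and Rocha
\cite{FuRo91} determines all heteroclinic connections \cite{FR96}, and even
determines $\cA$ up to orbit equivalence \cite{FR00}.

On the geometric side, the unstable manifolds are the cells of the
\emph{Thom-Smale complex} of $\cA$. Fix an equilibrium $\cO$ with
$n:=i(\cO)\geq1$. For $0\leq j<n$ let
\begin{equation}\label{hemi}
\cE^j_\pm:=\{v\in\cE\mid \cO\leadsto v,\ z(v-\cO)=j_\pm\},\qquad
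\Sigma^j_\pm:=\bigcup_{v\in\cE^j_\pm}W^u(v).
\end{equation}
The sets $\Sigma^j_\pm$ decompose the cell boundary $\partial W^u(\cO)$.
They are called \emph{hemispheres} because they are open $j$-cells with a
common equator, which consists of the hemispheres of lower dimension:
\begin{equation}\label{equator}
\clos\Sigma^j_\pm\setminus\Sigma^j_\pm
=\bigcup_{k<j}\,(\Sigma^k_-\cup\Sigma^k_+).
\end{equation}
See \cite{FR15} and \cite[section 1 and proposition 3.1]{FR3d1}.
The Thom-Smale complex with these decompositions, for all $\cO$, is the
\emph{signed Thom-Smale complex}.

The task is to recover $h_0,h_1$ from the signed complex. In other words,
we have to locate the \emph{boundary neighbors}
\begin{equation}
w^\iota_\pm:=h_\iota\bigl(h_\iota^{-1}(\cO)\pm1\bigr),\qquad \iota=0,1.
\end{equation}
The answer involves the following notion from \cite[definition 1.1]{FR}.

\begin{defi}\label{def}
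Let $\bs=s_{n-1}\ldots s_0$ be a sequence of signs. The
\emph{$\bs$-descendants} $v^j=v^j(\bs)$ of $\cO$ are obtained recursively:
$v^0$ is the only element of $\cE^0_{s_0}$, and for $0<j<n$ the equilibrium
$v^j$ is the only element of $\cE^j_{s_j}$ with
$v^{j-1}\in\partial W^u(v^j)$.
\end{defi}

Lemma \ref{lem:desc} will justify this definition. We write $++\ldots$ and
$--\ldots$ for the constant sequences. The alternating sequences with
leading sign $s_{n-1}=+$ and $s_{n-1}=-$ are written $+-\ldots$ and
$-+\ldots$\,, respectively. Our aim is a short proof of the main result of
\cite{FR}.

\begin{thm}[{\cite[theorem 1.2]{FR}}]\label{thm}
Let $n=i(\cO)\geq1$. Each of the following identities holds whenever the
neighbor on its left-hand side has Morse index $n-1$:
\begin{align}
w^0_-&=v^{n-1}(-+\ldots),\label{first}\\
w^0_+&=v^{n-1}(+-\ldots),\\
w^1_-&=\begin{cases}v^{n-1}(++\ldots),&n\text{ even},\\
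v^{n-1}(--\ldots),&n\text{ odd},\end{cases}\\
w^1_+&=\begin{cases}v^{n-1}(--\ldots),&n\text{ even},\\
v^{n-1}(++\ldots),&n\text{ odd}.\end{cases}\label{last}
\end{align}
\end{thm}

The Morse indices of $h_\iota$-adjacent equilibria differ by exactly one
\cite{FuRo91}. Hence the theorem applies to every adjacent pair, with its
more unstable member as $\cO$. Working downwards from the cells of top
dimension, one recovers both boundary orders; see \cite[section 1]{FR}.

The case $n=3$ goes back to \cite{FR3d1,FR3d2}. The general proof in
\cite{FR} has four stages. Descendants are constructed by homeomorphic
eigenprojections of hemispheres, from the Schoenflies theory of
\cite{FR15}. Their mutual order at both boundaries is determined next.
A zero number estimate for pairs of points in a closed hemisphere, again
from \cite{FR15}, then identifies each descendant as the equilibrium of its
hemisphere closest to $\cO$. Finally, Wolfrum's criterion for heteroclinic
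connections \cite{Wo02} places the neighbor in the top hemisphere.
The companion paper \cite{RF} gives a meander proof of a related minimax
property. It also uses Wolfrum's criterion, and does not treat descendants.
We know of no other proof of theorem \ref{thm}.

We keep one idea from the proof of \cite[theorem 3.1]{FR}: the zero number
drops at each step of a heteroclinic staircase which alternates around a
test equilibrium. We change its use in two ways.
First, we test against the neighbor $w$ itself. No equilibrium separates $w$
from $\cO$, so alternation around $w$ is automatic, and we need not know
whether $\cO\leadsto w$. Second, we start the count at $\cO$, one step above
$v^{n-1}$. The quantity to be bounded is then $z(\cO-w)$, for which Sturm
comparison suffices.

Section \ref{sec2} shows that descendants are well-defined, and section
\ref{sec3} completes the proof of theorem \ref{thm}. No result of \cite{FR}
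is used. The hemisphere property \eqref{equator} enters only once, to see
that descendants exist. Section \ref{sec4}, which may be skipped, shows how
to avoid even that. We conclude with a brief discussion in section
\ref{sec5}.

\section{Crossings and descendants}\label{sec2}

We say that a connection $v\leadsto v'$ \emph{crosses} an equilibrium $w$,
at the boundary $x=\iota$, if $w(\iota)$ lies strictly between $v(\iota)$
and $v'(\iota)$. The next lemma restates (I) and (Z) for equilibria. It is
the classical blocking argument of \cite{BF89,FR96}.

\begin{lem}\label{lem:cross}
Let $v\leadsto v'$. Then
\begin{itemize}
\item[(i)] $i(v)>z(v-v')\geq i(v')$;
\item[(ii)] $z(v-w)\geq z(v'-w)+1$, if the connection crosses $w\in\cE$.
\end{itemize}
\end{lem}

\begin{proof}
By ODE uniqueness, the difference of two distinct equilibria has only
simple zeros, none of them at the boundary. Its signed zero number is
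therefore unchanged by $C^1$-small perturbations. Let $u(t,\cdot)$ run from
$v$ to $v'$. Claim (i) follows from (I), applied to $u(t,\cdot)-v$ for
$t\to+\infty$ and to $u(t,\cdot)-v'$ for $t\to-\infty$. In (ii), the
boundary value $u(t,\iota)-w(\iota)$ vanishes at some time. Now apply (Z)
and let $t\to\pm\infty$.
\end{proof}

\begin{lem}\label{lem:desc}
For every sign sequence $\bs$, each step of definition \ref{def} selects
exactly one equilibrium. The descendants have Morse indices $i(v^j)=j$ and
form a \emph{staircase} of $n$ connections
\begin{equation}\label{stair}
\cO\leadsto v^{n-1}\leadsto\ldots\leadsto v^1\leadsto v^0.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $j$. By (T), the candidates for $v^j$ are the
$v\in\cE^j_{s_j}$ with $v\leadsto v^{j-1}$. The last condition is void for
$j=0$. Lemma \ref{lem:cross}(i) gives $j-1<i(v)\leq z(\cO-v)=j$ for any
candidate. It remains to show that there is exactly one.

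\emph{Existence.} For $j=0$, the hemisphere $\Sigma^0_{s_0}$ is nonempty.
For $j>0$, \eqref{equator} places $v^{j-1}$ in
$\clos\Sigma^j_{s_j}\setminus\Sigma^j_{s_j}$. Since the union \eqref{hemi}
is finite, $v^{j-1}\in\partial W^u(v)$ for some $v\in\cE^j_{s_j}$.

\emph{Uniqueness.} Suppose $v\neq w$ are candidates. At each boundary they
lie on the same side of $\cO$, because their signed zero numbers agree.
If $j=0$, the connection from $\cO$ to the more distant one crosses the
closer one, at $x=0$. This is impossible, because the zero number $0$ cannot
drop.

Let $j>0$. Since $j$ and $j-1$ have opposite parity, there is a boundary at
which $\cO$ separates $v^{j-1}$ from $v$ and $w$. Let $w$ be the candidate
closer to $\cO$ there. Then both connections
$\cO\leadsto v\leadsto v^{j-1}$ cross $w$. Lemma \ref{lem:cross}(ii),
followed by lemma \ref{lem:cross}(i) for $w\leadsto v^{j-1}$, yields the
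contradiction
\[
j=z(\cO-w)\geq z(v^{j-1}-w)+2\geq i(v^{j-1})+2=j+1.\qedhere
\]
\end{proof}

\section{Nearest neighbors: the count}\label{sec3}

The upper bound for our count is an ODE fact. It is the simplest case of the
zero number formula in \cite[proposition 3]{Ro91}; see also
\cite{FuRo91} and \cite[section 2]{RF}. We include its shooting proof.
As usual for shooting, $f$ is taken to have sublinear growth, so that
solutions of \eqref{ode} exist on all of $[0,1]$. This is the standard
normalization away from the compact attractor, made without loss of
generality in \cite[section 1]{RF}.

\begin{lem}\label{lem:shoot}
If two equilibria $v,w$ are adjacent in $h_0$ or in $h_1$, then
$z(v-w)\leq i(w)$.
\end{lem}

\begin{proof}
Reflecting $x$ if necessary, we assume adjacency at $x=0$. Let $u_a$ solve
\eqref{ode} with $u_a(0)=a$, $u_a'(0)=0$, and put
\[
\eta_a:=(u_a-w)/(a-w(0)).
\]
This family extends continuously in $C^1$ to $a=w(0)$, where it solves the
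linearization of \eqref{ode} at $w$. By ODE uniqueness we may write
$(\eta_a,\eta_a')=r(\cos\vartheta,-\sin\vartheta)$, with $r>0$ and with
$\vartheta=0$ at $x=0$. The terminal angle $\theta(a):=\vartheta|_{x=1}$ is
continuous in $a$.

At any zero of $\eta_a$ we have $\vartheta_x=1$. Hence
$\theta(v(0))=\pi\,z(v-w)$. For the linear eigenvalue equation at $w$, the
terminal angle decreases strictly with $\lambda$, by Sturm comparison, and
equals $\pi\,i(w)$ at $\lambda=\lambda_{i(w)}<0$. Hence
$\theta(w(0))<\pi\,i(w)$.

If $z(v-w)>i(w)$, then $\theta(a)=\pi\,i(w)$ for some $a$ strictly between
$w(0)$ and $v(0)$. This implies $u_a'(1)=0$. So $u_a$ is an equilibrium,
contrary to adjacency.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thm}}]
Let $w=w^\iota_\varepsilon$, $\varepsilon=\pm1$, have Morse index $n-1$.
In all cases \eqref{first}--\eqref{last}, the prescribed sequence $\bs$ is
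given by
\begin{equation}\label{alt}
(-1)^{\iota j}s_j=\varepsilon\,(-1)^{n-1-j},\qquad 0\leq j<n.
\end{equation}
The left-hand side is the sign of $v^j-\cO$ at $x=\iota$. At that boundary,
therefore, the descendants $v^{n-1},v^{n-2},\ldots,v^0$ lie on alternating
sides of $\cO$, starting on the side of $w$.

Suppose $w\neq v^{n-1}$. Since $i(v^j)=j$, the neighbor $w$ then differs
from all $v^j$. No equilibrium lies between $\cO$ and $w$ at $x=\iota$.
Hence $w$ lies strictly between $\cO$ and $v^{n-1}$, and the descendants
alternate around $w$ just as they do around $\cO$. Thus each of the $n$
connections \eqref{stair} crosses $w$. Lemmas \ref{lem:shoot} and
\ref{lem:cross}(ii) now give
\begin{equation}
n-1=i(w)\geq z(\cO-w)\geq z(v^0-w)+n\geq n.
\end{equation}
This contradiction shows $w=v^{n-1}$.
\end{proof}

\section{Staircases without Schoenflies spheres}\label{sec4}

The proof of theorem \ref{thm} is complete. It used the hemisphere
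structure of the given complex only for the existence part of lemma
\ref{lem:desc}. We now derive that part directly from (Z), (I), (T), and the
Lyapunov function. With \eqref{hemi} read as a mere definition of sets, the
whole proof then becomes independent of \cite{FR15,FR3d1}.

The plan is to prescribe the dropping times of $z(u(t,\cdot)-\cO)$ and to
move them far apart. This plan is sketched in \cite[section 2]{FR}, on the
basis of the $y$-map of Brunovsk\'y and Fiedler \cite{BF88}. We replace the
$y$-map by the evaluation of $n$ boundary values, whose degree is evident.

\begin{prop}\label{prop:exist}
For every $\bs$ there exist $v^j\in\cE^j_{s_j}$, $0\leq j<n$, which satisfy
\eqref{stair}.
\end{prop}

\begin{proof}
Fix $T>0$. Put $t_j:=(n-j)T$ for $0\leq j\leq n$, and $I_j:=(t_{j+1},t_j)$
for $0\leq j<n$. Let $\iota_0:=0$. For $0<j<n$, let $\iota_j:=0$ if
$s_j\neq s_{j-1}$, and $\iota_j:=1$ otherwise.

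\emph{Step 1: Degree.} Locally, $W^u(\cO)$ is a $C^1$ graph over a small
closed ball $B$ around $0$ in its tangent space
$\operatorname{span}\{\varphi_0,\ldots,\varphi_{n-1}\}$. We fix $B$
independently of $T$. Let $u_\xi$ be the solution which starts on the graph
above $\xi\in B$, and let $\psi_\xi:=u_\xi-\cO$. Define
\[
\Phi:B\to\mathbb{R}^n,\qquad
\Phi(\xi):=\bigl(\psi_\xi(t_0,\iota_0),\ldots,
\psi_\xi(t_{n-1},\iota_{n-1})\bigr).
\]
For $\xi\neq0$ the zero number of $\psi_\xi$ is at most $n-1$, by (I), and
cannot drop $n$ times. Hence $\Phi(\xi)\neq0$, by (Z). The same argument
applies to the linearized solutions
$\sum_{k<n}\xi_ke^{\lambda_kt}\varphi_k$, which have at most $n-1$ sign
changes by Sturm's theorem. Hence $\Phi'(0)$ is invertible. So $\xi=0$ is
the only zero of $\Phi$, and the Brouwer degree is $\pm1$. Consequently
$\Phi(\partial B)$ meets every ray from the origin. Choose
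$\xi\in\partial B$ with
\[
\Phi(\xi)=(s_0\rho,0,\ldots,0),\qquad\rho>0,
\]
and abbreviate $u^T:=u_\xi$, $\psi:=\psi_\xi$.

\emph{Step 2: Signs.} We claim
\begin{equation}\label{signed}
z(\psi(t,\cdot))=j_{s_j}\qquad\text{for }t\in I_j,\ 0\leq j<n.
\end{equation}
The $n-1$ drops at $t_{n-1}<\ldots<t_1$ force $z=j$ on $I_j$. By (Z), both
boundary values of $\psi$ are therefore nonzero on $I_j$. On $I_0$, the sign
at $x=0$ is $s_0$.

At $t=t_j$, $0<j<n$, only the boundary value at $x=\iota_j$ vanishes.
Otherwise we cut $[0,1]$ at a point where $\psi(t_j,\cdot)\neq0$. For $t$
near $t_j$, the dropping theorem of \cite{An88} applies to both
subintervals, and $z$ would drop by at least two. Thus the sign at
$x=1-\iota_j$ persists across $t_j$. Since $z$ changes parity, the sign at
$x=\iota_j$ flips. So the sign at $x=0$ flips precisely if
$s_j\neq s_{j-1}$. This proves \eqref{signed}.

\emph{Step 3: The limit $T\to\infty$.} By compactness of $\cA$, any
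neighborhood of $\cE$ meets all sufficiently long orbit segments in $\cA$.
Along a sequence $T\to\infty$, we can therefore choose times $\tau_j\in I_j$
such that $u^T(\tau_j,\cdot)\to v^j\in\cE$. Here $v^j\neq\cO$, because
\[
V(v^j)\leq\max_{\xi\in\partial B}V(u_\xi(0,\cdot))<V(\cO).
\]
Now (T) and \eqref{signed} imply $v^j\in\cE^j_{s_j}$.

For $j>0$, the segments of $u^T$ from $\tau_j$ to $\tau_{j-1}$ accumulate on
a chain of heteroclinic orbits from $v^j$ to $v^{j-1}$, by the usual
compactness argument. Indeed, their first exit points from a small ball
around $v^j$ converge to a point of $W^u(v^j)\setminus\{v^j\}$, along a
subsequence. Its orbit gives a connection $v^j\leadsto v'$. If
$v'\neq v^{j-1}$, the remaining segments pass arbitrarily close to $v'$, and
we repeat the argument from there. The process terminates, because $V$
decreases and $\cE$ is finite. Transitivity (T) yields
$v^j\leadsto v^{j-1}$.
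\end{proof}

\section{Discussion}\label{sec5}

The count explains the list \eqref{first}--\eqref{last}. By \eqref{alt}, the
constant and alternating sequences are exactly those whose staircase
switches sides of $\cO$, from each descendant to the next, at one and the
same boundary.

For an illustration, take the 3-ball with nine equilibria from
\cite[section 1]{FR}. There $h_0=\mathrm{id}$, the order at $x=1$ is
$1,8,3,4,7,6,5,2,9$, and $\cO=4$ has Morse index $3$. The staircase for
$\bs=+++$ is $4\leadsto7\leadsto8\leadsto9$. At $x=1$ it moves up, down, and
up again. Each of the three steps sweeps across the gap between $4$ and $7$.
A neighbor of $4$ in that gap would need Morse index at least $3$.

Our proof has bypassed \cite[theorem 3.1]{FR}, which identifies
$v^k(++\ldots)$ as the element of $\cE^k_+$ closest to $\cO$ at $x=1$.
The same count recovers that result, with a larger class of competitors.

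\begin{prop}
Let $\bs$ satisfy \eqref{alt}, and let $0\leq k<n$. Consider all equilibria
$w\neq\cO$ with $z(w-\cO)\leq k$ which lie on the same side of $\cO$ as
$v^k$, at $x=\iota$. Among these, $v^k$ is closest to $\cO$ at $x=\iota$.
\end{prop}

\begin{proof}
Let $w$ be the closest one, and suppose $w\neq v^k$. Then $\cO\leadsto v^k$
crosses $w$. If $w=v^j$ for some $j<k$, then $v^k\leadsto w$ by (T), and
lemma \ref{lem:cross} gives the contradiction
$j=z(\cO-w)>z(v^k-w)\geq i(w)=j$. So $w$ differs from $v^0,\ldots,v^k$.
By the choice of $w$, none of these lies between $\cO$ and $w$. Hence all
$k+1$ connections $\cO\leadsto v^k\leadsto\ldots\leadsto v^0$ cross $w$.
This contradicts $z(\cO-w)\leq k$.
\end{proof}

We have not addressed the minimax property \cite[theorem 4.3]{FR}, which is
not needed for theorem \ref{thm}. Like \cite{FR}, we also start from a signed
complex which is known to come from a Sturm global attractor. Our argument
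does not decide which abstract signed cell complexes arise in that way.

\end{document}
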